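\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rp}{\mathbb R^n_+}
\newcommand{\ost}{\omega_{\mathrm{st}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Very full symplectic fillings of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every linear symplectic torus contains an open subset of full measure that is symplectomorphic to an open ball. This answers a question of Latschev, McDuff and Schlenk. More generally, a finite or countable disjoint union of open concave toric domains embeds into a linear torus if and only if its volume is at most that of the torus, equality included. The same holds for K3 surfaces and irreducible hyperk\"ahler manifolds. We also show that any finite union of compact monotone toric domains of total volume less than $V$ embeds into every linear torus of volume $V$, with at most finitely many exceptions, all of them rational.
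\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge2$, the standard form on $\C^n=\R^{2n}$ is $\ost=\sum dx_j\wedge dy_j$, and $\Vol(M,\omega)=\frac1{n!}\int_M\omega^n$. A \emph{linear torus} is a quotient $(\R^{2n}/\Lambda,\ost)$ by a lattice. It is \emph{rational} if its symplectic class is a multiple of a rational class, and \emph{irrational} otherwise. We write $T(a,b)$ for the product of two $2$-tori of areas $a$ and $b$.

A compact connected K\"ahler $n$-fold is \emph{Campana simple} if the union of its irreducible subvarieties of dimension $d$, $0<d<n$, has measure zero. We call a closed connected symplectic manifold $(M,\omega)$ \emph{approximately simple} if there is a proper holomorphic submersion $\mathcal X\to B$ onto a ball $B\subset\C^N$ centred at $0$ such that $\mathcal X_0=M$, the form $\omega$ is K\"ahler on $\mathcal X_0$, and $\mathcal X_b$ is Campana simple for a sequence $b\to0$. By \cite[Theorem~4.5]{EV1}, this class contains all linear tori. It also contains all K3 surfaces and all irreducible holomorphic symplectic manifolds, with any K\"ahler form.

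\subsection*{Previous results}

Latschev, McDuff and Schlenk \cite[Theorem~1.1]{LMS} proved that a ball embeds symplectically into a linear $4$-torus whenever its volume is \emph{strictly} smaller than that of the torus. The strongest extensions I know of are due to Entov and Verbitsky.
\begin{enumerate}
\item Finitely many balls \cite{EV1}, or more generally ellipsoids \cite{EV2}, embed disjointly into an approximately simple manifold whenever their total volume is strictly smaller than its volume.
\item Irrational tori can be filled up to arbitrarily small volume by any number of \emph{equal} products of balls \cite[Corollary~3.3]{EV1}, or of equal parallelepipeds \cite{EV3}.
\end{enumerate}

An embedding of an open ball of \emph{exactly} the volume of the target is called a \emph{very full filling}. Explicit very full fillings are given in \cite[Example~4.6, Remarks~4.7 and~4.8]{LMS} for the tori $T(2p^2/q^2,1)$ and for some special irrational tori. The general case, and in particular $T(1,1)$, is posed as an open problem in \cite[\S7, no.~2]{LMS}; see also \cite{BHO}. The difficulty is that the usual passage to the limit needs connectedness of spaces of ball embeddings, which is not available for tori.

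For irrational tori and K3 surfaces, \cite{EV3} proves existence and uniqueness results for \emph{K\"ahler-type} embeddings of finitely many balls, and these can serve as a substitute for connectedness. That route is closed for $T(1,1)$. There the Seshadri constant bounds the capacity of a K\"ahler-type ball by $4/3$, whereas a very full filling has capacity $\sqrt2$; see \cite[\S6]{LMS} and \cite{EV3}.

\subsection*{New results}

Let $\Rp=[0,\infty)^n$ and $\mu(z)=(\pi|z_1|^2,\dots,\pi|z_n|^2)$. For $\Omega\subset\Rp$ put $X_\Omega=\mu^{-1}(\Omega)$. Its volume is the Lebesgue measure $|\Omega|$. We call $\Omega$ \emph{monotone} if $a\in\Omega$ and $0\le a'\le a$ (coordinatewise) imply $a'\in\Omega$. We call $X_\Omega$ an \emph{open concave toric domain} if $\Omega$ is nonempty, monotone and open in $\Rp$, and $\Rp\setminus\Omega$ is convex. Such a domain may be unbounded. Open balls and ellipsoids are examples.

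\begin{mainthm}\label{A}
Let $(M^{2n},\omega)$ be a linear torus or, more generally, an approximately simple manifold. Let $X_1,X_2,\dots\subset\C^n$ be a finite or countable family of open concave toric domains. Then $\bigsqcup_iX_i$ embeds symplectically into $(M,\omega)$ if and only if
\[
\sum_i\Vol X_i\ \le\ \Vol(M,\omega).
\]
\end{mainthm}

This strengthens (1), for the same targets, in three ways: equality of volumes is allowed, ellipsoids are replaced by arbitrary concave toric domains, and there may be infinitely many of them. The case of one ball answers the question from \cite{LMS}.

\begin{corollary}
Every linear torus has a very full filling by one ball. In particular, the open ball $\{\pi|z|^2<\sqrt2\}\subset\C^2$ embeds symplectically into $\R^4/\Z^4$, and the complement of its image has measure zero.
\end{corollary}

The second theorem drops concavity. It covers, for instance, all compact convex subsets of $\C^n$ invariant under the standard torus action.

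\begin{mainthm}\label{B}
Let $K_1,\dots,K_k\subset\Rp$ be compact monotone sets, and let $V>\sum_i|K_i|$. Then a neighbourhood of $\bigsqcup_iX_{K_i}$ embeds symplectically into every irrational linear $2n$-torus of volume $V$. It also embeds into all but finitely many rational ones of volume $V$, counted up to symplectomorphism.
\end{mainthm}

This extends the result on products of balls in (2) to arbitrary monotone shapes, which need not be equal or similar to each other. The finite exceptional set may depend on the $K_i$ and on $V$. I do not know whether it can be nonempty, so the question of full packings of a \emph{fixed} rational torus by polydiscs \cite[Question~3.4]{EV1} is not settled here.

\subsection*{Method and credits}

For Theorem~\ref{A}, a convex function of the moment map gives an explicit diffeomorphism of $\C^n$ that shrinks a compact part of a concave domain towards the origin while keeping the symplectic form K\"ahler. We glue the resulting potential into a global potential with a deep pole. All the choices can be joined by paths. Hence the embeddings obtained in this way agree up to symplectomorphism, and can be nested.

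The use of complex structures with few subvarieties comes from \cite{LMS,EV1}. Applying the Demailly--P\u aun theorem to a nearby complex structure, and then adding a form of type $(2,0)+(0,2)$, is the main idea of \cite{EV1}. The local model is a change of symplectic potential in the sense of Guillemin \cite{Gu}. Toric potentials are glued by a regularized maximum in work of Witt Nystr\"om \cite{WN}; see \cite{Tru,Ev} for related constructions. The nesting step follows \cite[Lemma~4.3]{LMS}. Theorem~\ref{B} combines a shear of the kind used in \cite{LMS} with homogeneous dynamics, which was introduced into this problem in \cite{EV1}.

We use $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$. Thus $\ost=dd^c(\pi|z|^2)$, and $d^c\log|z|^2=d\theta/2\pi$ on $\C\setminus\{0\}$.

\section{Admissible pairs}

Let $(M,\omega)$ be a closed symplectic $2n$-manifold. Let $C$ be a finite disjoint union of compact star-shaped sets, each lying in its own copy of $\C^n$. Let $J$ be an almost complex structure on $M$. We call a pair $(J,f)$ \emph{admissible on $C$} if $f$ is a smooth embedding of a neighbourhood of $C$ into $M$ and there is a closed $2$-form $\tau$ on $M$ with
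\[
[\tau]=[\omega],\qquad \tau(v,Jv)>0\ \text{ for all }v\ne0,\qquad f^*\tau=\ost\ \text{ near }C.
\]
We call $\tau$ a \emph{witness}. The second condition says that $\tau$ tames $J$, so $\tau$ is symplectic. The map $f$ need not be holomorphic.

\begin{lemma}\label{moser}
Let $(J_s,f_s)$, $s\in[0,1]$, be a piecewise smooth path of pairs admissible on $C$, and let $\tau_0,\tau_1$ be any witnesses for its endpoints. Then there is a diffeomorphism $\Psi$ of $M$ with $\Psi^*\tau_1=\tau_0$ and $\Psi\circ f_0=f_1$ near $C$.
\end{lemma}

\begin{proof}
By isotopy extension there is a path of diffeomorphisms $\Theta_s$ of $M$ with $\Theta_0=\mathrm{id}$ and $\Theta_s\circ f_0=f_s$ near $C$. Pulling back by $\Theta_s$, we may assume that $f_s=f$ is constant. Call two forms equivalent if they are related by a diffeomorphism that is the identity near $f(C)$.

Let $\tau,\tau'$ be witnesses for the same $s$. Write $\tau'-\tau=d\lambda$. Then $\lambda$ is closed near $f(C)$. Small metric neighbourhoods of $C$ have star-shaped components, so $\lambda$ is exact near $f(C)$. After subtracting the differential of a function, $\lambda$ vanishes near $f(C)$. All forms on the segment from $\tau$ to $\tau'$ tame $J_s$, so Moser's argument shows that $\tau$ and $\tau'$ are equivalent.

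Thus each $s$ determines one equivalence class. Taming is an open condition, so a witness for $s$ is a witness for all nearby parameters. The class is therefore locally constant in $s$, hence constant.
\end{proof}

\section{The local model}

A \emph{weight} is a smooth convex function $\gamma:\R^n\to[0,\infty)$ for which
\[
\supp_+\gamma:=\overline{\{a\in\Rp:\gamma(a)>0\}}
\]
is compact. Weights form a convex cone. On the ray from $a\in\Rp$ in the $j$th coordinate direction, $\gamma$ is convex and eventually zero. Hence
\begin{equation}\label{neg}
\partial_j\gamma(a)<0\qquad\text{for all $j$, whenever $a\in\Rp$ and $\gamma(a)>0$.}
\end{equation}

\begin{lemma}\label{weights}
Let $X_\Omega$ be an open concave toric domain of finite volume, and let $K\subset\Omega$ be compact. There is a weight $\gamma$ with $\gamma>0$ on $K$ and $\supp_+\gamma\subset\Omega$.
\end{lemma}

\begin{proof}
The set $P=\Rp\setminus\Omega$ is nonempty, closed and convex, and $P+\Rp\subset P$. Given $a\in K$, choose $\xi\in\R^n$ and $c\in\R$ with
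\[
\langle\xi,a\rangle<c<\inf_P\langle\xi,\cdot\rangle .
\]
Since $P+\Rp\subset P$, all $\xi_j\ge0$. Increasing the $\xi_j$ slightly preserves both inequalities, so we may assume that all $\xi_j>0$. Let $q:\R\to[0,\infty)$ be smooth and convex with zero set $(-\infty,0]$. Then $q(c-\langle\xi,\cdot\rangle)$ is a weight that is positive at $a$, and its $\supp_+$ is a compact simplex in $\Omega$. A finite sum of such weights is positive on $K$.
\end{proof}

For a weight $\gamma$ define $F_\gamma:\C^n\to\C^n$ by
\[
F_\gamma(z)_j=z_j\exp\bigl(\tfrac12\,\partial_j\gamma(\mu(z))\bigr).
\]

\begin{lemma}\label{model}
The map $F_\gamma$ is a diffeomorphism. Define $u_\gamma\in C^\infty(\C^n)$ by
\begin{equation}\label{defu}
u_\gamma(F_\gamma(z))=\sum_ja_j+\langle a,\nabla\gamma(a)\rangle-\gamma(a),\qquad a=\mu(z).
\end{equation}
Then $u_\gamma$ is strictly plurisubharmonic, $F_\gamma^*dd^cu_\gamma=\ost$, and $u_\gamma(w)\le\pi|w|^2$ for all $w$.
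\end{lemma}

\begin{proof}
Let $v\in\ker d_zF_\gamma$. Put $a=\mu(z)$ and $m=d_z\mu(v)\in\R^n$, and let $H\ge0$ be the Hessian of $\gamma$ at $a$. Differentiating the definition of $F_\gamma$ gives $v_j=-\frac12z_j(Hm)_j$. Therefore $m_j=2\pi\operatorname{Re}(\bar z_jv_j)=-a_j(Hm)_j$, and
\[
0\le\langle m,Hm\rangle=-\sum_ja_j(Hm)_j^2 .
\]
So $z_j(Hm)_j=0$ for all $j$, and $v=0$. Thus $F_\gamma$ is a local diffeomorphism. Since $\nabla\gamma$ vanishes wherever $\gamma$ does, $F_\gamma$ is the identity outside a compact set. It is therefore proper, hence a covering of $\C^n$, hence a diffeomorphism.

Write $w=F_\gamma(z)$. Where all coordinates are nonzero, put $\theta_j=\arg w_j=\arg z_j$ and
\[
s_j=\log(\pi|w_j|^2)=\log a_j+\partial_j\gamma(a).
\]
Differentiating \eqref{defu} gives $du_\gamma=\sum_j da_j+\sum_ja_j\,d(\partial_j\gamma)=\sum_ja_j\,ds_j$. With respect to the complex coordinates $w$ it follows that $d^cu_\gamma=\sum_ja_j\,d\theta_j/2\pi$. Hence
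\[
F_\gamma^*dd^cu_\gamma=\frac1{2\pi}\sum_jda_j\wedge d\theta_j=\ost .
\]
By continuity $F_\gamma^*dd^cu_\gamma=\ost$ everywhere. The real $(1,1)$-form $dd^cu_\gamma$ is thus nondegenerate on $\C^n$. It is positive outside a compact set, so it is positive everywhere. Finally, since $\gamma\ge0$,
\[
\pi|w|^2=\sum_ja_je^{\partial_j\gamma(a)}\ge\sum_ja_j\bigl(1+\partial_j\gamma(a)\bigr)\ge u_\gamma(w).\qedhere
\]
\end{proof}

\section{Potentials with deep poles}

Call a point of a compact complex $n$-fold \emph{generic} if it lies on no irreducible subvariety of dimension $d$ with $0<d<n$.

\begin{lemma}\label{path}
Let $(M,\omega)$ be approximately simple. There are an open set $W\subset M$ identified with a ball in $\C^n$, distinct points $p_1,p_2,\ldots\in W$, and smooth families $J_t,\kappa_t,\sigma_t$, $t\in[0,1]$, with the following properties.
\begin{enumerate}
\item[(a)] $J_t$ is a complex structure on $M$ that is standard on $W$, and $\kappa_t$ is a K\"ahler form for $J_t$.
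\item[(b)] $\sigma_t$ is a closed real form of type $(2,0)+(0,2)$ for $J_t$, and $\omega_t:=\kappa_t+\sigma_t$ is cohomologous to $\omega$. Moreover $\kappa_0=\omega$ and $\sigma_0=0$.
\item[(c)] For every $t\in(0,1]$, all the points $p_i$ are generic in $(M,J_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal X\to B$ be as in the definition. We may shrink $B$ freely. Near a point of $\mathcal X_0$ the family is holomorphically a product. Choose an Ehresmann connection that is the product connection on a smaller product neighbourhood $W\times B$. Parallel transport along radii turns the family into a smooth family of complex structures $J_b$ on $M$, all standard on $W$.

By the Kodaira--Spencer stability theorem \cite{KS}, after shrinking $B$ the given K\"ahler metric extends to a smooth family of K\"ahler metrics on the $(M,J_b)$. Let $\omega_b$ be the harmonic representative of $[\omega]$. It depends smoothly on $b$ and equals $\omega$ at $b=0$. Its components $\kappa_b$ and $\sigma_b$ of types $(1,1)$ and $(2,0)+(0,2)$ are harmonic, hence closed. Shrink $B$ so that $\kappa_b$ is positive for all $b$.

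Choose $b_*\in B$ with $(M,J_{b_*})$ Campana simple, and distinct points $p_i\in W$ that are generic for $J_{b_*}$. Let $\Delta$ be the intersection of $B$ with a complex line through $0$ and $b_*$. For a family of compact K\"ahler manifolds, the relative space of compact $d$-cycles has countably many components, each proper over the base (see \cite{Fuj} and \cite[\S5]{DP}). The cycles that meet the holomorphic section $\{p_i\}\times\Delta$ form a closed analytic subset of it. By Remmert's proper mapping theorem, the set of $b\in\Delta$ for which $p_i$ is not generic is a countable union of analytic subsets of $\Delta$. This set omits $b_*$, so it is countable. The union of these sets over all $i$ is still countable. Hence some closed segment in $\Delta$ starting at $0$ avoids it, except possibly at $0$. Parametrize this segment by $t\in[0,1]$.
\end{proof}

Since $\sigma_t(v,J_tv)=0$, the form $\omega_t$ tames $J_t$.

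For $\alpha\in\Rp$ write $|w^\alpha|=\prod_j|w_j|^{\alpha_j}$, with $0^0=1$.

\begin{lemma}\label{pole}
Let $(M,\kappa)$ be a compact connected K\"ahler $n$-fold. Let $p_1,\dots,p_k$ be distinct generic points, each with holomorphic coordinates $w$ centred at it. Let $S_1,\dots,S_k\subset\Rp$ be compact sets containing $0$, with $\sum_i|S_i|<\Vol(M,\kappa)$. Then there are $\eta>0$, finite sets $A_i\subset\Rp\setminus S_i$, and a smooth function $\varphi$ on $M\setminus\{p_1,\dots,p_k\}$ such that
\begin{equation}\label{poleeq}
\kappa+dd^c\varphi\ge\eta\kappa,\qquad\text{and}\qquad
\varphi\le\max_{\alpha\in A_i}\log|w^\alpha|^2+O(1)\quad\text{near }p_i.
\end{equation}
In particular, $\varphi\to-\infty$ at each $p_i$.
\end{lemma}

\begin{proof}
We use the Demailly--P\u aun theorem \cite[Theorem~0.1]{DP}: the K\"ahler cone of a compact K\"ahler manifold is a connected component of the set of real $(1,1)$-classes $\beta$ such that $\int_Z\beta^{\dim Z}>0$ for every irreducible subvariety $Z$ of positive dimension.

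\emph{Step 1: monomial ideals.} For an integer $m\ge1$, let $\mathfrak a_i\subset\mathcal O_{M,p_i}$ be generated by the monomials $w^\nu$ with $\nu\in\Z_{\ge0}^n\setminus mS_i$. This is a proper ideal of colength at most $\#(mS_i\cap\Z^n)$. Finitely many of these monomials generate it; denote the set of their exponents by $mA_i$. Lech's inequality \cite{Le} bounds the Hilbert--Samuel multiplicity of such an ideal by $n!$ times its colength. Hence
\[
m^{-n}e(\mathfrak a_i)\le n!\,m^{-n}\#(mS_i\cap\Z^n)\le n!\,\bigl|S_i+[0,1/m]^n\bigr| .
\]
The right side tends to $n!\,|S_i|$, because $S_i$ is compact. So we can fix $m$ and $\eta\in(0,1)$ with
\begin{equation}\label{mult}
m^{-n}\sum_ie(\mathfrak a_i)<(1-\eta)^n\int_M\kappa^n .
\end{equation}

\emph{Step 2: a resolution.} Let $\mathfrak a$ be the ideal sheaf with stalk $\mathfrak a_i$ at $p_i$ that is trivial elsewhere. By Hironaka's principalization theorem there is a composition $\Pi:Y\to M$ of blow-ups along smooth centres over the $p_i$ such that $\mathfrak a\,\mathcal O_Y=\mathcal O_Y(-D)$ for an effective divisor $D$. As for any such composition, there is an effective real divisor $E$ lying over the $p_i$ such that $\Pi^*[\kappa]-[E]$ is a K\"ahler class. The intersection-theoretic formula for multiplicity \cite[\S4.3]{Ful} reads
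\begin{equation}\label{segre}
\int_Y(-[D])^n=-\sum_ie(\mathfrak a_i).
\end{equation}

Choose a smooth function $\psi$ on $M\setminus\{p_1,\dots,p_k\}$ that equals $\log\sum_{\nu\in mA_i}|w^\nu|^2$ near $p_i$. Near a point of $D$, the functions $\Pi^*w^\nu$ are the products of a local equation of $D$ with holomorphic functions that have no common zero. Hence $\Pi^*dd^c\psi$ extends to a smooth closed form $\vartheta$ on $Y$ that is semipositive near $D$. By the Poincar\'e--Lelong formula, $[\vartheta]=-[D]$. By compactness, $\vartheta\ge-c\,\Pi^*\kappa$ for some constant $c$.

\emph{Step 3: a K\"ahler class.} For $\eps>0$ and $s\in(0,1]$ put
\[
\beta_s=(1-\eta)\Pi^*[\kappa]-s\Bigl(\frac1m[D]+\eps[E]\Bigr).
\]
Since $\kappa$ is exact near the $p_i$, the mixed terms in $\beta_s^n$ vanish, and
\[
\int_Y\beta_s^n=(1-\eta)^n\int_M\kappa^n+s^n\int_Y\Bigl(-\frac1m[D]-\eps[E]\Bigr)^n .
\]
By \eqref{mult} and \eqref{segre} we can fix $\eps>0$ so that this is positive for all $s\in(0,1]$. For small $s$ the class
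\[
\beta_s=s\eps\bigl(\Pi^*[\kappa]-[E]\bigr)+\Bigl[(1-\eta-s\eps)\Pi^*\kappa+\frac sm\vartheta\Bigr]
\]
is K\"ahler, because the form in square brackets is semipositive.

Let $Z\subset Y$ be irreducible of dimension $d$, $0<d<n$. The $p_i$ are generic, so $\Pi(Z)$ either contains no $p_i$ or equals some $\{p_i\}$. In the first case $\int_Z\beta_s^d$ is independent of $s$. In the second case it is a constant times $s^d$. In both cases it is positive for small $s$, and hence for all $s\in(0,1]$. By the Demailly--P\u aun theorem, $\beta_1$ is K\"ahler.

\emph{Step 4: the potential.} Write $E=\sum_lc_lE_l$ with $c_l\ge0$. Put $\psi_E=\sum_lc_l\log\|s_l\|^2$, where $s_l$ is the canonical section of $\mathcal O_Y(E_l)$ and the norms come from smooth Hermitian metrics. Then $\psi_E$ is bounded above, and off $E$ the form $dd^c\psi_E$ agrees with a smooth representative of $-[E]$. By the $dd^c$-lemma there is $v\in C^\infty(Y)$ such that, away from the exceptional set, a K\"ahler form in the class $\beta_1$ equals
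\[
(1-\eta)\kappa+dd^c\varphi,\qquad\text{where }\ \varphi=\frac1m\psi+\eps\psi_E+v .
\]
This function satisfies \eqref{poleeq}. The last assertion holds because $0\notin A_i$.
\end{proof}

\section{Proof of Theorem~\ref{A}}

Fix the data of Lemma~\ref{path}. For a $k$-tuple of weights $\gamma=(\gamma_1,\dots,\gamma_k)$, define $f_\gamma$ on the $i$th copy of $\C^n$ by
\[
f_\gamma(z)=p_i+F_{\gamma_i}(z).
\]
We regard this as a map to $M$ wherever its value lies in $W$.

\begin{proposition}\label{glue}
For $1\le i\le k$ let $K_i\subset S_i\subset\Rp$ be compact, with $K_i$ nonempty and monotone. Let $I\subset(0,1]$ be a compact set such that $\sum_i|S_i|<\Vol(M,\kappa_t)$ for all $t\in I$. Let $\gamma^0,\gamma^1$ be $k$-tuples of weights whose $i$th entries are positive on $K_i$ and have $\supp_+$ contained in $S_i$. Put $\gamma^s=(1-s)\gamma^0+s\gamma^1$.

Then there is $R_0>0$ such that $(J_t,f_{R\gamma^s})$ is admissible on $\bigsqcup_iX_{K_i}$ for all $R\ge R_0$, $t\in I$ and $s\in[0,1]$.
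\end{proposition}

\begin{proof}
By compactness it suffices to find $R_0$ for $t$ in a neighbourhood of a given $t_0\in I$. Put $\kappa=\kappa_{t_0}$, and let $d^c$ refer to $J_{t_0}$. Let $\varphi,\eta,A_i$ be given by Lemma~\ref{pole} for $(M,J_{t_0},\kappa)$, where $w$ is the coordinate of $W$ translated to $p_i$.

\emph{Step 1: removing the $(2,0)+(0,2)$ part near the poles.}
Choose small disjoint balls about the $p_i$ in $W$. On the $i$th ball let $\lambda_{i,t}$ be the primitive of $\omega_t-\kappa$ given by the radial Poincar\'e lemma. It is smooth in $t$, and $|\lambda_{i,t}|=O(|w|)$.

Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For small $\eps>0$ put $\chi_i(w)=\chi(\eps\log|w|)$. This function is supported in the $i$th ball and equals $1$ near $p_i$. Moreover $|d\chi_i|=O(\eps/|w|)$, so $|d\chi_i\wedge\lambda_{i,t}|=O(\eps)$. On $M\setminus\{p_1,\dots,p_k\}$ define
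\[
\tau_t'=\omega_t+dd^c\varphi-\sum_id(\chi_i\lambda_{i,t}).
\]
At $t=t_0$ this is
\[
\tau'_{t_0}=(\kappa+dd^c\varphi)+\Bigl(1-\sum_i\chi_i\Bigr)\sigma_{t_0}-\sum_id\chi_i\wedge\lambda_{i,t_0}.
\]
The first term is at least $\eta\kappa$, the second vanishes on all pairs $(v,J_{t_0}v)$, and the third is $O(\eps)$. Fix $\eps$ so small that $\tau'_{t_0}$ tames $J_{t_0}$.

Choose closed balls $B_i$ centred at $p_i$ near which $\chi_i=1$ and $\kappa=dd^c\rho_i$ with $\rho_i$ smooth. Near $B_i$ and away from $p_i$ we then have, for every $t$,
\[
\tau_t'=dd^ch_i,\qquad h_i:=\rho_i+\varphi .
\]
The function $h_i$ is strictly plurisubharmonic, and $J_t$ is standard on $W$. So $\tau_t'$ tames $J_t$ on $B_i\setminus\{p_i\}$ for every $t$. The complement of the interiors of the $B_i$ is compact. Hence $\tau_t'$ tames $J_t$ on all of $M\setminus\{p_1,\dots,p_k\}$ for $t$ in some neighbourhood of $t_0$. The remaining choices will not depend on $t$.

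\emph{Step 2: comparing potentials.}
Let $a\in K_i$, $\alpha\in A_i$ and $s\in[0,1]$. Consider the affine function
\[
T(b)=\gamma_i^s(a)+\langle b-a,\nabla\gamma_i^s(a)\rangle .
\]
By convexity $T\le\gamma_i^s$. Since $\alpha\notin S_i$, the function $\gamma_i^s$ vanishes at an interior point of the segment from $a$ to $\alpha$, and so $T\le0$ at that point. But $T(a)>0$. Therefore $T(\alpha)<0$. By compactness there is $\delta>0$ such that
\begin{equation}\label{gap}
\langle a,\nabla\gamma_i^s(a)\rangle-\gamma_i^s(a)\ \ge\ \langle\alpha,\nabla\gamma_i^s(a)\rangle+2\delta
\end{equation}
for all $i$ and all such $a,\alpha,s$.

Write $F_i=F_{R\gamma_i^s}$ and $v_i=u_{R\gamma_i^s}-\delta R$, and set $h_i(0)=-\infty$. We claim that the following hold for all large $R$, uniformly in $s$:
\begin{enumerate}
\item[(i)] $F_i(X_{K_i})$ lies in the interior of $B_i$;
\item[(ii)] $v_i<h_i-1$ on $\partial B_i$;
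\item[(iii)] $v_i>h_i+1$ on $F_i(X_{K_i})$.
\end{enumerate}
By \eqref{neg}, all $\partial_j\gamma_i^s$ are bounded above on $K_i$ by a negative constant independent of $s$. This gives (i). The bound $v_i\le\pi|w|^2-\delta R$ from Lemma~\ref{model} gives (ii). For (iii), let $z\in X_{K_i}$, $a=\mu(z)$ and $w=F_i(z)$. Then $|w^\alpha|^2=|z^\alpha|^2\exp\bigl(R\langle\alpha,\nabla\gamma_i^s(a)\rangle\bigr)$. By \eqref{poleeq},
\[
h_i(w)\le R\max_{\alpha\in A_i}\langle\alpha,\nabla\gamma_i^s(a)\rangle+c ,
\]
with $c$ independent of $z,s,R$. On the other hand, \eqref{defu} and \eqref{gap} give
\[
v_i(w)\ge R\max_{\alpha\in A_i}\langle\alpha,\nabla\gamma_i^s(a)\rangle+\delta R .
\]
So (iii) holds once $\delta R>c+1$.

\emph{Step 3: gluing.}
Let $\mathcal M:\R^2\to\R$ be a regularized maximum. This is a smooth convex function whose two partial derivatives are nonnegative with sum $1$, and which equals $\max(x,y)$ when $|x-y|\ge1$. Put $\tilde h_i=\mathcal M(h_i,v_i)$ on $B_i$. It is strictly plurisubharmonic away from the centre, because $h_i$ and $v_i$ are.

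The function $h_i$ is continuous with values in $[-\infty,\infty)$. So (iii) shows that $\tilde h_i=v_i$ on a neighbourhood of $F_i(X_{K_i})$, a set that contains the centre. Thus $\tilde h_i$ is smooth and strictly plurisubharmonic on all of $B_i$. By (ii), $\tilde h_i=h_i$ near $\partial B_i$.

Define $\tau=dd^c\tilde h_i$ on $B_i$, and $\tau=\tau_t'$ elsewhere. This is a smooth form on $M$ that tames $J_t$. Let $\tilde\varphi\in C^\infty(M)$ equal $\tilde h_i-\rho_i$ on $B_i$ and $\varphi$ elsewhere. Then
\[
\tau=\omega_t+dd^c\tilde\varphi-\sum_id(\chi_i\lambda_{i,t}),
\]
so $\tau$ is closed and $[\tau]=[\omega]$. By (i), $f_{R\gamma^s}$ embeds a neighbourhood of $\bigsqcup_iX_{K_i}$ into $M$. By Lemma~\ref{model}, it pulls $\tau$ back to $\ost$ near this set. Hence $\tau$ is a witness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The volume condition is clearly necessary. Assume that it holds, and write $X_i=X_{\Omega_i}$. At stage $k$ below, the index $i$ runs over the members of the family with $i\le k$.

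\emph{An exhaustion.} Put
\[
K_{i,k}=[0,k]^n\cap\tfrac{k}{k+1}\,\overline{\Omega_i},\qquad C_k=\bigsqcup_{i\le k}X_{K_{i,k}} .
\]
Since $\Omega_i$ is monotone, $K_{i,k}$ is a compact monotone subset of $\Omega_i$. The sets $C_k$ increase, have star-shaped components, and their interiors exhaust $\bigsqcup_iX_i$.

By Lemma~\ref{weights}, choose weights $\gamma_{i,k}$ that are positive on $K_{i,k}$ and satisfy $\supp_+\gamma_{i,k}\subset\Omega_i$. Put
\[
\gamma^{(k)}=(\gamma_{i,k})_{i\le k},\qquad S_{i,k}=\bigcup_{i\le l\le k}\supp_+\gamma_{i,l}.
\]
The set $S_{i,k}$ is compact and $\Omega_i$ is not. So $\Omega_i\setminus S_{i,k}$ is nonempty and open in $\Rp$, and has positive measure. Consequently
\[
\sum_{i\le k}|S_{i,k}|<\Vol(M,\omega).
\]
Since $\kappa_t\to\omega$ as $t\to0$, we can choose $1\ge t_1>t_2>\dots>0$ such that
\[
\sum_{i\le k}|S_{i,k}|<\Vol(M,\kappa_t)\qquad\text{for all }t\in(0,t_k].
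\]

\emph{Admissible pairs.} Apply Proposition~\ref{glue} to $K_{i,k}\subset S_{i,k}$, with $I=[t_{k+1},t_k]$ and $\gamma^0=\gamma^1=\gamma^{(k)}$. We obtain $R_k$ such that
\begin{equation}\label{adm}
(J_t,f_{R\gamma^{(k)}})\ \text{ is admissible on $C_k$ for all $R\ge R_k$ and $t\in[t_{k+1},t_k]$.}
\end{equation}
Put $f_k=f_{R_k\gamma^{(k)}}$, and choose a witness $\tau_k$ for $(J_{t_k},f_k)$ on $C_k$.

\emph{Joining consecutive pairs.} When working on $C_k$ we ignore the entry of $\gamma^{(k+1)}$ with index $k+1$. Apply Proposition~\ref{glue} again, now to $K_{i,k}\subset S_{i,k+1}$ for $i\le k$, with $I=\{t_{k+1}\}$, $\gamma^0=\gamma^{(k)}$ and $\gamma^1=\gamma^{(k+1)}$. Let $R$ exceed the resulting threshold, and also $R_k$ and $R_{k+1}$. Consider the piecewise linear path of parameters $(t,\gamma)$ through the points
\[
(t_k,R_k\gamma^{(k)}),\qquad (t_{k+1},R\gamma^{(k)}),\qquad (t_{k+1},R\gamma^{(k+1)}),\qquad (t_{k+1},R_{k+1}\gamma^{(k+1)}).
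\]
Every pair $(J_t,f_\gamma)$ along this path is admissible on $C_k$. On the first segment this is \eqref{adm}. On the second it follows from the choice of $R$. On the third it follows from \eqref{adm} for $k+1$, by restriction from $C_{k+1}$ to $C_k$. Lemma~\ref{moser} now gives a symplectomorphism
\[
\Psi_k:(M,\tau_k)\to(M,\tau_{k+1})\qquad\text{with }\ \Psi_k\circ f_k=f_{k+1}\ \text{ near }C_k .
\]

\emph{Passing to the limit.} The forms $\tau_1$ and $\omega_{t_1}$ are cohomologous and both tame $J_{t_1}$. The cohomologous symplectic forms $\omega_t$ join $\omega_{t_1}$ to $\omega$. By Moser's theorem there is a symplectomorphism $\Phi:(M,\tau_1)\to(M,\omega)$. Put
\[
e_k=\Phi\circ\Psi_1^{-1}\circ\dots\circ\Psi_{k-1}^{-1}\circ f_k .
\]
This is a symplectic embedding of a neighbourhood of $C_k$ into $(M,\omega)$, and $e_{k+1}=e_k$ on $C_k$. The restrictions $e_k|_{C_k}$ therefore define a smooth map $e:\bigsqcup_iX_i\to M$ with $e^*\omega=\ost$. Any two points lie in a common $C_k$, so $e$ is injective. An injective local diffeomorphism is an open embedding.
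\end{proof}

\section{Proof of Theorem~\ref{B}}

Write points of $\R^{2n}$ as $(x,y)$, with $x=(x_1,x')$ and $y=(y_1,y')$ in $\R\times\R^{n-1}$. Let $X=\bigsqcup_iX_{K_i}$.

\begin{lemma}\label{flat}
There is a smooth compactly supported function $\ell:\R^{n-1}\to[0,\infty)$ with $\int\ell<V$ such that a neighbourhood of $X$ embeds symplectically into
\[
U_\ell=\{x\in\R^n:|x_1|<\ell(x')/2\}\times(0,1)^n .
\]
\end{lemma}

\begin{proof}
We use a standard construction that goes back to Traynor \cite{Tra}. For every $\delta>0$, every disc in $\C$ centred at $0$ has a symplectic embedding $z\mapsto(x(z),y(z))$ into $\R\times(0,1)$ with $|x(z)|<\frac12\pi|z|^2+\delta$; see \cite[proof of Lemma~4.1]{LMS}. Since $K_i$ is monotone, the product of $n$ such maps sends $X_{K_i}$ into $Q_i\times(0,1)^n$, where
\[
Q_i=\{x:(2|x_1|,\dots,2|x_n|)\in K_i\}+[-\delta,\delta]^n .
\]
As $\delta\to0$ we have $|Q_i|\to|K_i|$. Fix $\delta$ with $\sum_i|Q_i|<V$.

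Translate the $Q_i$ in the $x'$-directions so that their projections to $\R^{n-1}$ are disjoint, and let $Q$ be their union. The slice of the compact set $Q$ over $x'$ is either empty or an interval centred at $0$. Its length is a bounded, compactly supported, upper semicontinuous function of $x'$ with integral less than $V$. Approximating from above, we find a smooth compactly supported $\ell\ge0$ with $\int\ell<V$ that strictly exceeds this length on the projection of $Q$.
\end{proof}

\begin{lemma}\label{stack}
There are $L,\eps>0$ with $L\eps^{n-1}=V$ and a symplectomorphism $G$ of $\R^{2n}$ such that $G(U_\ell)$ projects injectively to $\R^{2n}/\Lambda_0$, where $\Lambda_0=(L\Z\times\eps\Z^{n-1})\times\Z^n$.
\end{lemma}

\begin{proof}
As $\eps\to0$, the Riemann sums $\eps^{n-1}\sum_{\nu\in\Z^{n-1}}\ell(x'+\eps\nu)$ converge to $\int\ell$, uniformly in $x'$. So for small $\eps$ and $L=V/\eps^{n-1}$ we have
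\begin{equation}\label{riemann}
\sum_{\nu\in\Z^{n-1}}\ell(x'+\eps\nu)<L\qquad\text{for all }x'.
\end{equation}
Let $\prec$ be the lexicographic order on $\Z^{n-1}$. It is total and translation invariant. Put
\[
g(x')=\tfrac12\ell(x')+\sum_{\nu\prec0}\ell(x'+\eps\nu).
\]
The sum is locally finite, so $g$ is smooth. The map
\[
G(x,y)=\bigl(x_1+g(x'),\ x',\ y_1,\ y'-y_1\nabla g(x')\bigr)
\]
is the cotangent lift of a shear, and so it is a symplectomorphism.

Fix $x'$. For $j\in\Z^{n-1}$, the shear takes the slice $\{|x_1|<\ell(x'+\eps j)/2\}$ over $x'+\eps j$ to the open interval
\[
\Bigl(\ \sum_{\nu\prec j}\ell(x'+\eps\nu),\ \sum_{\nu\preceq j}\ell(x'+\eps\nu)\Bigr).
\]
These intervals are pairwise disjoint, and by \eqref{riemann} they lie in $(0,L)$. Hence two points of $U_\ell$ whose images are congruent modulo $\Lambda_0$ have the same $x$. Their $y_1$-coordinates lie in $(0,1)$ and are congruent modulo $1$, so they agree. The same reasoning then applies to $y'$.
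\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $C\subset G(U_\ell)$ be the compact image of $X$ given by the two lemmas. Let $\mathcal L$ be the space of lattices of covolume $V$ in $\R^{2n}$, and put
\[
\mathcal U=\{\Lambda\in\mathcal L:\ \Lambda\cap(C-C)=\{0\}\}.
\]
This set contains $\Lambda_0$, and it is open because $C-C$ is compact. If $\Lambda\in\mathcal U$, a neighbourhood of $C$ projects injectively to $\R^{2n}/\Lambda$. Lattices in the same orbit of $H=\Sp(2n,\R)$ give symplectomorphic tori. So the required embedding into $\R^{2n}/\Lambda$ exists whenever $H\Lambda$ meets $\mathcal U$.

\emph{Irrational tori.} Here $H\Lambda$ is dense in $\mathcal L$, as shown in \cite{EV1}. We recall the argument. The group $H$ is generated by unipotent one-parameter subgroups. By Ratner's orbit closure theorem \cite{Ra}, $\overline{H\Lambda}=H'\Lambda$ for a closed connected group $H'$ with $H\subset H'\subset\SL(2n,\R)$, in which the stabilizer of $\Lambda$ is a lattice. The $H$-module $\mathfrak{sl}_{2n}/\mathfrak{sp}_{2n}$ is irreducible, so $H'$ is $H$ or $\SL(2n,\R)$.

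Suppose that $H'=H$. By Borel's density theorem, the only alternating $2$-forms invariant under the stabilizer of $\Lambda$ in $H$ are the multiples of $\ost$. In a basis of $\Lambda$, this invariance is a system of linear equations with integer coefficients. So $\ost$ is a multiple of a rational form, contrary to assumption. Hence $H\Lambda$ is dense and meets $\mathcal U$.

\emph{Rational tori.} By \cite[Lemma~2.1]{LMS}, a rational torus of volume $V$ is symplectomorphic to $\R^{2n}/\Lambda(a)$, where
\[
\Lambda(a)=V^{1/n}a\Z^n\times\Z^n,\qquad a=\operatorname{diag}(d_1,\dots,d_n)\in\SL(n,\R),
\]
the $d_j$ are positive, and the ratios $d_{j+1}/d_j$ are integers. Define $\Lambda(h)$ by the same formula for every $h\in\SL(n,\R)$. The set $O=\{h:\Lambda(h)\in\mathcal U\}$ is open. It is nonempty because $\Lambda_0$ has this form.

Let $\Gamma=\SL(n,\Z)$. For $g_1,g_2\in\Gamma$, the symplectic map $(x,y)\mapsto(g_1x,g_1^{-T}y)$ takes $\Lambda(a)$ to $\Lambda(g_1ag_2)$. So it suffices to show that $\Gamma a\Gamma$ meets $O$ for all but finitely many $a$.

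We use the equidistribution of Hecke points \cite{COU,EO}. It says that if $a_r\in\SL(n,\R)$ commensurate $\Gamma$ and $\deg a_r:=[\Gamma:\Gamma\cap a_r^{-1}\Gamma a_r]\to\infty$, then the finite sets $\Gamma\backslash\Gamma a_r\Gamma$ become equidistributed in $\Gamma\backslash\SL(n,\R)$ with respect to the invariant probability measure. Our matrices $a$ are multiples of rational matrices, so they commensurate $\Gamma$. Hence $\Gamma a\Gamma$ meets $O$ whenever $\deg a$ is large enough.

The elementary matrix $I+mE_{1n}$, $m\in\Z$, lies in $a^{-1}\Gamma a$ exactly when $d_n/d_1$ divides $m$. Thus $\deg a\ge d_n/d_1$. Since $\det a=1$ and the ratios $d_{j+1}/d_j$ are positive integers, only finitely many $a$ have $d_n/d_1$ below a given bound. This completes the proof.
\end{proof}

\end{document}
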